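\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cns}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newenvironment{pff}{\emph{Proof:}}{\ \rule{0.4em}{2ex}\par\medskip}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
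\newcommand{\cV}{\mathcal{V}}
\newcommand{\dimc}{\dim_{\mathrm{c}}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tsr}{\operatorname{tsr}}

\title[Decompositions and cancellation]{Recursive subhomogeneous
decompositions without separability, and cancellation in type~I algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
We determine what becomes of Phillips' characterization of recursive
subhomogeneous algebras when separability is dropped. We give a criterion
valid for every unital C*-algebra, and find the least length of a
decomposition. If the irreducible representations of a recursive
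subhomogeneous algebra have dimension at most $N$, and their spaces have
local dimension at most $d$, then there is a decomposition of topological
dimension at most $N^2+N(d-1)$ (or $N^2-1$ if $d=0$). This bound is optimal
for all $N$ and $d$. It improves to $d$ when the spaces are paracompact.

We also extend the subprojection, cancellation, and $K_1$ theorems to all
type~I algebras whose spectrum is a countable union of finite dimensional
locally closed sets, allowing infinite dimensional irreducible
representations. These results follow from a necessary and sufficient
condition for a generic compact operator between two Hilbert modules to
have dense range. Finally, we answer Phillips' question on cancellation of
projections whose rank is allowed to vanish.
\end{abstract}

\maketitle

\section{Introduction}

A recursive subhomogeneous algebra is an iterated pullback of algebras
$C(X,M_n)$. Write $\Prim_n(A)$ for the space of kernels of $n$-dimensional
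irreducible representations of $A$. Suppose that $A$ is separable and
unital, and that its irreducible representations have dimension at most $N$.
Phillips proved that $A$ is recursive subhomogeneous exactly when the matrix
bundles over the spaces $\Prim_n(A)$ have finite type, and that it has a
decomposition of topological dimension at most $d$ exactly when all these
spaces have dimension at most $d$ (Theorems~2.15 and~2.16 of \cite{Ph}). He
deduced subprojection, cancellation, and $K_1$ theorems for such algebras
(Theorems~4.5--4.7 of \cite{Ph}). He left open the nonseparable case, and
also the question of whether the rank in the cancellation theorem may be
zero at some points.

The characterization has since been used in the study of decomposition rank
and of approximately subhomogeneous algebras; see \cite{Wn}, \cite{NW}, and
\cite{ENST}. The finite type condition over normal spaces is studied further
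in \cite{Ch}. Toms \cite{Tm} extended the subprojection theorem to Cuntz
comparison, and Robert and Tikuisis \cite{RT} to embeddings of Hilbert
modules, for commutative and recursive subhomogeneous algebras. Brown
\cite{Br} computed the stable rank of CCR algebras which have finite
topological dimension or only finite dimensional irreducible
representations. Thiel \cite{Th} gave estimates for type~I algebras.

Our first goal is to settle the nonseparable case. Let $A$ be any unital
C*-algebra whose irreducible representations have dimension at most $N$. In
the second and third statements below, assume that every compact subset of
every $\Prim_n(A)$ has dimension at most $d$.
\begin{itemize}
\item
$A$ is recursive subhomogeneous if and only if each of its matrix bundles is
trivial on the strata of a finite stratification. The numbers of strata
needed determine the least length of a decomposition.
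\item
If $A$ is recursive subhomogeneous, it has a decomposition of topological
dimension at most
\[
m(N,d)=\begin{cases} N^2+N(d-1) & d\geq 1\\ N^2-1 & d=0.\end{cases}
\]
For no $N$ and $d$ can this number be lowered.
\item
If the spaces $\Prim_n(A)$ are paracompact, then $A$ has a decomposition of
topological dimension at most $d$ and length at most
$(N-1)(\lfloor d/2\rfloor+1)$. This length is optimal, already for separable
algebras.
\item
Without separability, both directions of Theorem~2.16 of \cite{Ph} fail, and
so does the necessity of finite type in Theorem~2.15. In particular, there is
an algebra of density character $\aleph_1$, with $N=2$ and $d=0$, which has
no decomposition at all.
\end{itemize}

The last example shows that decompositions are not available for proving
cancellation in general. Our second goal is a method which needs neither
decompositions nor a bound $N$. Let $\cE$ and $\cF$ be Hilbert modules over a
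type~I algebra whose spectrum is a countable union of finite dimensional
locally closed sets, with $\cF$ countably generated. Theorem~\ref{Generic}
states that a generic compact operator $\cE\to\cF$ has dense range if and
only if, for each compact operator and each $g$, the part of the support of
$\cF$ on which that operator has index $g$ has dimension at most $2g+1$. From
this we obtain embedding, subprojection, cancellation, $K_1$, and stable rank
theorems for type~I algebras. They contain Theorems~4.5--4.7 of \cite{Ph} and
the nonrelative embedding theorems for large rank gaps in \cite{RT}, with no
loss in the constants. The assumption on the spectrum cannot simply be
deleted. We also show that the question about zero ranks has a negative
answer, and that the answer becomes positive if the projection being
cancelled is in the ideal generated by the other one.

Several ideas come from earlier work. The passage from trivializations to
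pullbacks is the Busby invariant argument of Lemma~2.11 of \cite{Ph}, and the
bound on the length uses Schwarz's estimate for the genus of a fibration
\cite{Sc}. The examples use an argument of Bockstein \cite{Bk} and a space of
Dowker \cite{Dw}. Related behavior of double covers of totally disconnected
locally compact spaces, detected by cup products, was found by Aoki
\cite{Ao}. Our general position argument has antecedents in the countable sum
theorem for stable rank (Theorem~2.12 of \cite{BP}) and in the use of
infinite codimension in Theorem~3.12 of \cite{Br}.

Section~1 collects the dimension theory we need. Section~2 contains the
characterization, and Section~3 the examples showing that it is sharp. The
general position theorem is proved in Section~4 and applied to projections
and unitaries in Section~5. The last two sections do not depend on
Sections~2 and~3.

We write $\dim(X)$ for the covering dimension of a normal space. For
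completely regular $X$ we take $\dim(X)=\dim(\bt X)$, in agreement with
\cite{Ph}. A negative upper bound on a dimension means that the space is
empty. We do not distinguish between infinite values of ranks or of
dimensions of Hilbert spaces.

\section{Dimension}

In this section we describe a notion of dimension suited to subsets of a
spectrum, and prove a localization lemma. We use the following facts about a
compact Hausdorff space $L$; see Chapter~3 of \cite{En} and Chapter~3 of
\cite{Pr}.
\begin{itemize}
\item[(D1)]
Dimension does not increase on passage to closed subsets, and is subadditive
on products. If $L$ is a countable union of closed sets of dimension at most
$d$, then $\dim(L)\leq d$. This last statement holds for all normal spaces.
\item[(D2)]
If $Z\subset L$ is closed, and $Z$ and all compact subsets of $L\setminus Z$
have dimension at most $d$, then $\dim(L)\leq d$.
\item[(D3)]
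$\dim(L)<r$ if and only if the nowhere zero functions are dense in
$C(L,\R^r)$.
\end{itemize}

\begin{dfn}\label{Dimc}
For a topological space $X$, let $\dimc(X)$ be the supremum of the dimensions
of its compact Hausdorff subspaces. We call $X$ \emph{$\sm$-finite
dimensional} if it is a countable union of locally closed sets $X_i$ with
$\dimc(X_i)<\infty$.
\end{dfn}

For locally compact Hausdorff spaces, $\dimc$ is the local dimension. Its use
for spectra follows \cite{BP}.

\begin{lem}\label{Local}
Let $K$ be compact Hausdorff. Let $\cC$ be a nonempty family of closed
subsets of $K$, stable under finite unions and passage to closed subsets.
Assume:
\begin{itemize}
\item[(1)]
A closed set $L$ is in $\cC$ whenever it has a subset $Z\in\cC$ such that all
compact subsets of $L\setminus Z$ are in $\cC$.
\item[(2)]
Every nonempty closed set $L$ contains a member of $\cC$ with nonempty
interior relative to $L$.
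\end{itemize}
Then $K\in\cC$.
\end{lem}

\begin{pff}
Let $U$ be the union of the interiors of the members of $\cC$. All compact
subsets of $U$ are in $\cC$. If $L=K\setminus U$ is nonempty, (2) gives
$y\in L$ and a closed neighborhood $W$ of $y$ in $K$ with $W\cap L\in\cC$.
Then $W\in\cC$ by~(1). So $y\in U$, a contradiction.
\end{pff}

\begin{cor}\label{Sum}
Let $X=\bigcup_i X_i$. Suppose either that the $X_i$ form a countable family
of locally closed sets, or that $X_i=U_i\setminus\bigcup_{j<i}U_j$ for a well
ordered family of open sets. Then $\dimc(X)=\sup_i\dimc(X_i)$.
\end{cor}

\begin{pff}
If $L\subset X$ is nonempty and compact Hausdorff, some $L\cap X_i$ has
nonempty interior in $L$. In the first case this is Baire's Theorem, since a
somewhere dense locally closed set has interior. In the second, take the
least $i$ such that $U_i$ meets $L$. Now use Lemma~\ref{Local}, (D1),
and~(D2).
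\end{pff}

The next lemma is standard.

\begin{lem}\label{GP}
Let $g\geq0$, and let $L$ be compact Hausdorff with $\dim(L)\leq 2g+1$. Let
$W$ be a complex vector bundle of rank $r+g$ over $L$. Then the surjective
bundle maps $W\to L\times\C^r$ are dense among all bundle maps.
\end{lem}

\begin{pff}
Surjectivity over a closed set is an open condition, and restriction to a
closed set is an open map. By intersecting finitely many dense open sets, we
may assume that $W$ is trivial. A function from $L$ to the $r\times(r+g)$
matrices can be approximated, using a partition of unity, by one whose range
is in a finite union of affine simplexes of dimension at most $2g+1$. The
matrices of rank $r-i$, for $i\geq1$, form a submanifold of real codimension
$2i(g+i)\geq 2g+2$. So almost every translate of the union of simplexes
misses these submanifolds.
\end{pff}

\section{Characterization without separability}

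In this section we translate decompositions into data on the primitive ideal
space, and then estimate their length and dimension. All algebras here are
unital and nonzero.

Recall from Definitions~1.1 and~1.2 of \cite{Ph} that a \emph{decomposition}
of $A$ of \emph{length} $l$ consists of algebras $A_0=C(X_0,M_{n(0)})$ and
\[
A_k=A_{k-1}\oplus_{C(X_k^{(0)},\,M_{n(k)})}C(X_k,M_{n(k)})
\qquad (1\leq k\leq l),
\]
with $A_l\cong A$. Here $X_k$ is compact Hausdorff, $X_k^{(0)}\subset X_k$ is
closed, and the pullback is formed using a unital homomorphism and the
restriction map. We take $X_0^{(0)}=\varnothing$. The \emph{topological
dimension} is $\max_k\dim(X_k)$ and the \emph{maximum matrix size} is
$\max_k n(k)$. An algebra with a decomposition is \emph{recursive
subhomogeneous}.

Let $\Rep_n(A)$ be the compact Hausdorff space of unital homomorphisms
$A\to M_n$, with the topology of pointwise convergence. Let $\Irr_n(A)$ be
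the subspace of surjective ones, and let $G_n=\operatorname{Aut}(M_n)$. The
set $\bigcup_{k\leq n}\Prim_k(A)$ is closed, $\Prim_n(A)$ is locally compact
Hausdorff, and $\Irr_n(A)\to\Prim_n(A)$ is a locally trivial principal
$G_n$-bundle. The subquotient of $A$ belonging to $\Prim_n(A)$ is the algebra
of sections vanishing at infinity of the associated $M_n$-bundle $E_n(A)$.
See \cite{Fl}, \cite{TT}, and Theorem~2.12 of \cite{Ph}. Thus trivializations
of $E_n(A)$ over a set are the same as continuous sections of $\Irr_n(A)$
over that set.

\begin{dfn}\label{Strat}
Let $s_n(A)$ be the least $s$ for which there are relatively closed sets
$\varnothing=F_0\subset\cdots\subset F_s=\Prim_n(A)$ such that $E_n(A)$ is
trivial over every $F_i\setminus F_{i-1}$. If there is no such $s$, set
$s_n(A)=\infty$.

A \emph{trivializing chain} for $A$ consists of closed sets
$\varnothing=F_{-1}\subset F_0\subset\cdots\subset F_l=\Prim(A)$, with each
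$Y_k=F_k\setminus F_{k-1}$ contained in some $\Prim_{n(k)}(A)$, and
continuous sections $\sm_k\colon Y_k\to\Irr_{n(k)}(A)$.
\end{dfn}

If $E_n(A)$ has finite type, that is, has a finite trivializing open cover,
then $s_n(A)<\infty$. The converse is false, by Example~\ref{NotFT}.

\begin{lem}\label{Chain}
(1) A decomposition of $A$ gives a trivializing chain in which $Y_k$ is
identified with $X_k\setminus X_k^{(0)}$ and $\sm_k(x)=\ev_x$.

(2) Let a trivializing chain with all $Y_k$ nonempty be given. Let $X_k$ be a
compactification of $Y_k$ such that $\sm_k$ extends to a continuous map
$X_k\to\Rep_{n(k)}(A)$. Then $A$ has a decomposition with base spaces $X_k$
and matrix sizes $n(k)$. One may always take $X_k=\bt Y_k$, or take $X_k$ to
be the closure of $\sm_k(Y_k)$ in $\Rep_{n(k)}(A)$.
\end{lem}

\begin{pff}
For~(1), take $F_k=\Prim(A_k)$. The map $A_k\to A_{k-1}$ is surjective with
kernel $C_0(X_k\setminus X_k^{(0)},M_{n(k)})$.

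For~(2), let $A_k$ be the quotient of $A$ belonging to $F_k$, and let $J$ be
the kernel of $A_k\to A_{k-1}$. Since $Y_k$ is locally compact, it is open in
$X_k$. The extension of $\sm_k$ defines a unital homomorphism
$A_k\to C(X_k,M_{n(k)})$ which carries $J$ isomorphically onto
$C_0(Y_k,M_{n(k)})$. It induces a unital homomorphism
$A_{k-1}\to C(X_k\setminus Y_k,M_{n(k)})$. The resulting map from $A_k$ to
the pullback is an isomorphism on the ideal and on the quotient, and hence is
an isomorphism. Note that $Y_0$ is compact, so $X_0=Y_0$. The last statement
holds because $\Rep_{n(k)}(A)$ is compact and a continuous section is an
embedding.
\end{pff}

\begin{lem}\label{RepDim}
If $\dimc(\Prim_k(A))\leq d$ for $k\leq n$, then
$\dim(\Rep_n(A))\leq m(n,d)$.
\end{lem}

\begin{pff}
For a unital C*-subalgebra $B\subset M_n$, let $R_B$ be the set of
$\pi\in\Rep_n(A)$ such that $\pi(A)$ is unitarily conjugate to $B$. The
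function $\pi\mapsto\dim(\pi(A))$ is lower semicontinuous. On its level sets,
$\pi\mapsto\pi(A)$ is continuous as a map to a Grassmannian. There are only
finitely many conjugacy classes of subalgebras, and each is compact. So the
sets $R_B$ form a finite partition into locally closed sets.

Write $B\cong\bigoplus_{i=1}^r M_{n_i}$. Its conjugacy class is a homogeneous
space of $U(n)$ whose isotropy group contains $U(B)$, and so has dimension at
most $n^2-\sum_i n_i^2$. The map from $R_B$ to this class is equivariant,
hence locally trivial. Its fiber, the space of surjections $A\to B$, is a
subspace of $\prod_i\Irr_{n_i}(A)$. Since
$\dimc(\Irr_{n_i}(A))\leq d+n_i^2-1$, we get
\[
\dimc(R_B)\leq n^2+r(d-1)\leq m(n,d),
\]
using $1\leq r\leq n$. Apply Corollary~\ref{Sum}.
\end{pff}

\begin{lem}\label{Para}
Let $Y$ be a paracompact locally compact Hausdorff space with
$\dimc(Y)\leq d$. Then $\dim(\bt Z)\leq d$ for every $F_\sm$-set
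$Z\subset Y$. Moreover, every principal $G_n$-bundle over $Y$ has a
trivializing cover by $\lfloor d/2\rfloor+1$ open $F_\sm$-sets.
\end{lem}

\begin{pff}
The space $Y$ is a topological disjoint union of $\sm$-compact spaces, and
therefore so is $Z$. Thus $Z$ is paracompact, and (D1) gives
$\dim(\bt Z)=\dim(Z)\leq d$.

Every open cover of $Y$ now has a locally finite open refinement whose nerve
has dimension at most $d$. So the classifying map of the bundle factors, up
to homotopy, through a simplicial complex of dimension at most $d$. It is
enough to treat bundles over such a complex. In its barycentric subdivision,
the barycenters of the simplexes of dimensions $2j$ and $2j+1$ span a graph.
Let $W_j$ be the set where the sum of the corresponding barycentric
coordinates is positive. It deformation retracts onto the graph. As $G_n$ is
connected, the bundle is trivial over $W_j$. The sets $W_j$, for
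$0\leq j\leq\lfloor d/2\rfloor$, form the required cover.
\end{pff}

\begin{thm}\label{Char}
Let $A$ be a unital C*-algebra, and let $N\geq1$. The following are
equivalent:
\begin{itemize}
\item[(1)]
$A$ has a decomposition with maximum matrix size at most $N$.
\item[(2)]
The irreducible representations of $A$ have dimension at most $N$, and
$s_n(A)<\infty$ for $1\leq n\leq N$.
\end{itemize}
In this case the least length of a decomposition of $A$ is
$s_1(A)+\cdots+s_N(A)-1$.
\end{thm}

\begin{pff}
Given a decomposition, intersect the chain of Lemma~\ref{Chain}~(1) with
$\Prim_n(A)$. This shows that $s_n(A)$ is at most the number of $k$ with
$n(k)=n$. Conversely, list the strata of shortest stratifications of
$\Prim_1(A),\dots,\Prim_N(A)$, in that order. Their successive unions form a
trivializing chain, to which Lemma~\ref{Chain}~(2) applies.
\end{pff}

\begin{thm}\label{CharDim}
Let $A$ be a unital C*-algebra whose irreducible representations have
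dimension at most $N$. Set $d=\max_n\dimc(\Prim_n(A))$.
\begin{itemize}
\item[(1)]
Every decomposition of $A$ has topological dimension at least $d$.
\item[(2)]
If $d<\infty$ and $A$ is recursive subhomogeneous, then $A$ has a
decomposition of least length whose topological dimension is at most
$m(N,d)$.
\item[(3)]
If $d<\infty$ and every $\Prim_n(A)$ is paracompact, then $A$ has a
decomposition of topological dimension $d$ and length at most
$(N-1)(\lfloor d/2\rfloor+1)$.
\end{itemize}
In~(2) and~(3), the maximum matrix size is at most $N$.
\end{thm}

\begin{pff}
Part~(1) follows from Lemma~\ref{Chain}~(1) and Corollary~\ref{Sum}. For~(2),
use the chain in the proof of Theorem~\ref{Char}, take
$X_k=\overline{\sm_k(Y_k)}$, and apply Lemma~\ref{RepDim}.

For~(3), the compact space $\Prim_1(A)$ needs at most one stratum, since
$G_1$ is trivial. For $n\geq2$, let $(V_j)$ be the cover of $\Prim_n(A)$ from
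Lemma~\ref{Para}. Use as strata the nonempty sets among the $F_\sm$-sets
$V_j\setminus\bigcup_{i>j}V_i$, and take $X_k=\bt Y_k$.
\end{pff}

In particular, a unital algebra has a decomposition of finite topological
dimension if and only if its irreducible representations have bounded
dimension and all the numbers $s_n(A)$ and $\dimc(\Prim_n(A))$ are finite.

\section{Sharpness of the characterization}

We show here that the bounds in Theorem~\ref{CharDim} are attained, and that
the characterizations in \cite{Ph} do not carry over as stated. We start with
the length.

\begin{exa}\label{Length}
Let $r=\lfloor d/2\rfloor$. Let $V_n$ be the sum of the tautological line
bundle over $\C P^r$ and a trivial bundle of rank $n-1$. Set
$A=\C\oplus\bigoplus_{n=2}^N\Gamma(\operatorname{End}(V_n))$. The reduction
$c$ of $c_1(V_n)$ modulo $n$ satisfies $c^r\neq0$. If
$\operatorname{End}(V_n)$ is trivial over an open set, then $V_n$ is there a
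sum of $n$ copies of one line bundle, so $c$ vanishes there. Over a
metrizable base, a section of a principal $G_n$-bundle on a locally closed
set extends to a neighborhood. Thus $\C P^r$ is covered by $s_n(A)$ open sets
on which $c$ vanishes, whence $c^{s_n(A)}=0$. So $s_n(A)\geq r+1$ for
$2\leq n\leq N$, and every decomposition has length at least $(N-1)(r+1)$.
\end{exa}

\begin{exa}\label{NotRSH}
Let $T=\{-1,0,1\}^{\om_1}$, let $w=\operatorname{diag}(1,-1)$, and set
\[
A=\{f\in C(T,M_2)\colon f(-x)=wf(x)w \text{ for all } x\in T\}.
\]
This algebra has density character $\aleph_1$. It has two characters, and the
rest of its spectrum is $\Prim_2(A)=(T\setminus\{0\})/{\pm1}$. We claim that
$\dim(\Prim_2(A))=\dimc(\Prim_2(A))=0$, but that $A$ is not recursive
subhomogeneous.

Membership in the closure of an open set $U\subset T$ depends on only
countably many coordinates. Indeed, a maximal disjoint family of nonempty
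basic open subsets of $U$ has dense union in $U$, and is countable because
its members have positive product measure.

If $f$ is a continuous real function on $T\setminus\{0\}$, apply this to the
sets $\{f<t\}$ with $t\in\Q$. We find that $f$ depends on countably many
coordinates. Setting some other coordinate equal to $1$ extends $f$
continuously to $T$. Therefore $\bt\Prim_2(A)=T/{\pm1}$, which is totally
disconnected. This proves the statement about dimensions.

Suppose that $s_2(A)<\infty$. Then there are symmetric closed sets
$\{0\}=F_0\subset\cdots\subset F_s=T$ such that $E_2(A)$ is trivial over the
image of each difference. For countable $C\subset\om_1$, set
$T_C=\{x\colon x|_C=0\}$, which is a copy of $T$. Let $i\geq1$ be least such
that $F_i$ contains some $T_C$, and set $U=T_C\setminus F_{i-1}$. A section
over the image of $U$ has the form $g(x)\circ\ev_x$, with $g\colon U\to G_2$
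continuous and $g(-x)\Ad(w)=g(x)$. Cover $G_2$ by finitely many open sets $W$
with $W\cap W\Ad(w)=\varnothing$. Their inverse images $U_j$ are open in
$T_C$, cover $U$, and satisfy $\overline{U}_j\cap(-U_j)=\varnothing$.

Choose a countable set $C'\supset C$ of coordinates which determines
membership in all the $\overline{U}_j$. If $x\in U_j\cap T_{C'}$, then $x$
and $-x$ agree on $C'$, so $-x\in\overline{U}_j\cap(-U_j)$. This is
impossible. Hence $T_{C'}\subset F_{i-1}$, contradicting the choice of $i$.
\end{exa}

The remaining examples come from one construction.

\begin{cns}\label{Glue}
Let $Y$ be locally compact Hausdorff, and let $(Y_\ld)_{\ld\in\Lambda}$ be
noncompact closed and open subsets with compact pairwise intersections. Let
$D=C(X,M_k)$ with $X$ compact Hausdorff, and let
$u_\ld\colon Y_\ld\to\Rep_N(D)$ be continuous. For $f\in D$, define
$f_\ld\in C_{\mathrm b}(Y,M_N)$ to be $u_\ld(y)(f)$ for $y\in Y_\ld$ and zero
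elsewhere. The homomorphisms $f\mapsto f_\ld$ have orthogonal ranges modulo
$C_0(Y,M_N)$. They are therefore the components of the Busby invariant of a
unital extension
\[
0\longrightarrow C_0(Y,M_N)\longrightarrow A\longrightarrow
\Big(\bigoplus_{\ld\in\Lambda}D\Big)^{+}\longrightarrow0.
\]
We regard $f_\ld$ as an element of $A$, lying over $f$ in the summand indexed
by $\ld$. The algebra $A$ has a trivializing chain whose strata are a point,
$\coprod_\ld X$, and $Y$. So it is recursive subhomogeneous.
\end{cns}

\begin{exa}\label{NotFT}
We construct an algebra $A$ with a decomposition of topological dimension
zero such that $E_2(A)$ does not have finite type. Take $Y=\N$, $N=2$, and
$D=M_2$, so that $\Rep_2(D)=G_2$. Let $\Lambda$ be the set of finite
sequences $\ld=(g_1,\dots,g_r)$ of functions $\N\to G_2$. It has the
cardinality of the continuum, so it indexes a family of infinite sets
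$Y_\ld\subset\N$ with finite pairwise intersections. Choose $u_\ld$ so that
none of the functions $g_i(y)u_\ld(y)$ converges as $y\to\infty$ in $Y_\ld$.
To do so, split $Y_\ld$ into $r$ infinite sets and make $g_iu_\ld$ alternate
between two values on the $i$-th set. All three strata are discrete, so their
Stone-\v{C}ech compactifications have dimension zero.

Suppose that $U_1,\dots,U_r$ is an open cover of $\Prim_2(A)$ with sections
$\sm_i$. Choose $g_i\colon\N\to G_2$ with $\sm_i(y)=g_i(y)\circ\ev_y$ on
$U_i\cap Y$, and set $\ld=(g_1,\dots,g_r)$. As $y\to\infty$ in $Y_\ld$, it
converges to the point of $\Prim_2(A)$ given by the summand $\ld$. This point
is in some $U_i$. Then $\sm_i(y)(f_\ld)=g_i(y)u_\ld(y)(f)$ converges for every
$f\in M_2$, a contradiction.
\end{exa}

To attain $m(N,d)$, we replace the sequences $Y_\ld$ by copies of a space
built from Dowker's example \cite{Dw}. Fix $m\geq1$ and set $K=[0,1]^m$.
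Choose real numbers $r_\bt$, for $\bt<\om_1$, in distinct cosets of $\Q$. Let
$S_\af$ be the set of points of $K$ with no coordinate in
$\bigcup_{\bt\geq\af}(r_\bt+\Q)$. These sets are zero dimensional, and they
increase to $K$. Set
\[
\Om_0=\{(\af,x)\in\om_1\times K\colon x\in S_\af\},
\]
where $\om_1$ has the order topology. A \emph{club} is a closed unbounded
subset of $\om_1$. Recall that a countable intersection of clubs is a club,
and that a continuous real function on a club is eventually constant.

\begin{lem}\label{Dowker}
Let $\varnothing=F_{-1}\subset\cdots\subset F_l=\Om_0$ be closed sets. Then
there are $k$ and a closed $m$-dimensional cube $K'\subset K$ such that:
\begin{itemize}
\item[(1)]
For $x\in K'$, the set $C_x=\{\af\colon(\af,x)\in F_k\setminus F_{k-1}\}$ has
a tail which is a club.
\item[(2)]
If $h$ is a continuous map from $F_k\setminus F_{k-1}$ to a compact Hausdorff
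space, then $h_\infty(x)=\lim_{\af\in C_x}h(\af,x)$ exists for $x\in K'$, and
$h_\infty$ is continuous.
\end{itemize}
\end{lem}

\begin{pff}
Let $K_i$ be the set of $x$ for which the closed set
$\{\af\colon(\af,x)\in F_i\}$ is unbounded. Suppose $x_j\to x$ with
$x_j\in K_i$. There is a club of $\af$ such that $x\in S_\af$ and
$(\af,x_j)\in F_i$ for all $j$, and for these $\af$ we have $(\af,x)\in F_i$.
So $K_i$ is closed. Let $k$ be least with $K_k=K$, and choose $K'$ disjoint
from $K_{k-1}$. This gives~(1).

For~(2), embed the target in a product of intervals to reduce to real valued
$h$. Then $h(\af,x)$ is eventually constant on $C_x$. If $x_j\to x$ in $K'$,
choose $\af\in C_x\cap\bigcap_jC_{x_j}$ so large that all the corresponding
constant values have been reached. Then
$h_\infty(x_j)=h(\af,x_j)\to h(\af,x)=h_\infty(x)$.
\end{pff}

\begin{thm}\label{Sharp}
Let $N\geq1$ and $d\geq0$. There is a recursive subhomogeneous algebra $A$,
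with irreducible representations of dimension at most $N$ and with
$\dimc(\Prim_n(A))\leq d$ for all $n$, such that every decomposition of $A$
has topological dimension at least $m(N,d)$.
\end{thm}

\begin{pff}
For $N=1$ take $C([0,1]^d)$. Let $N\geq2$ and $m=m(N,d)$. Set $D=M_N$ if
$d=0$, and $D=C([0,1]^d)$ otherwise. Then $\Rep_N(D)$ contains an $m$-cube.
In the first case this space is $G_N$. In the second, direct sums of point
evaluations embed in it the product of $N$ disjoint subcubes of $[0,1]^d$ and
the flag manifold of $\C^N$, which has dimension $Nd+N^2-N$.

We construct the space $Y$. Let $\kappa=\beth_{\om_1}$ and
$\Lambda=\prod_{\bt<\om_1}\beth_{\bt+1}$. Since
$\beth_{\bt+1}=2^{\beth_\bt}$, the set $\Lambda$ has cardinality $2^\kappa$.
On the other hand, the tree
\[
T=\{\ld|_\af\colon\ld\in\Lambda,\ \af<\om_1\}
\]
has cardinality $\kappa$. For $t\in T$, let $|t|$ be its length and let $[t]$
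be the set of its initial segments, including $t$. Give $[t]$ the order
topology and declare it open in $T$. The intersection of two such sets is
again one, so $T$ is Hausdorff and each $[t]$ is countable, compact, and
open. Set
\[
\Om=\{(t,x)\in T\times K\colon x\in S_{|t|}\}.
\]
The closed and open subset $\Om\cap([t]\times K)$ is contained in
$[t]\times S_{|t|}$, so is separable, metrizable, and zero dimensional. Its
closure $Y_t$ in $\bt\Om$ is its Stone-\v{C}ech compactification, and is
compact, open, and zero dimensional. Define
\[
Y=\bigcup_{t\in T}Y_t
\qquad\text{and}\qquad
Y_\ld=\bigcup_{\af<\om_1}Y_{\ld|_\af}.
\]
Then $Y$ is locally compact and $\dimc(Y)=0$. The intersection of $Y_\ld$
with a set $Y_t$, or with $Y_\mu$ for $\mu\neq\ld$, is $Y_s$ for the longest
common initial segment $s$. So the sets $Y_\ld$ are as in
Construction~\ref{Glue}. We identify $\Om\cap Y_\ld$ with $\Om_0$. The
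projection $\Om\to K$ extends to a continuous map $p\colon Y\to K$.

Next we choose the maps $u_\ld$. A \emph{candidate} is a finite chain of
closed subsets running from $\varnothing$ to $\Om$, together with a function
$g\colon\Om\to G_N$ which is continuous on each difference. Since $\Om$ has
cardinality $\kappa$, there are at most $2^\kappa$ candidates. Assign a
candidate to each $\ld\in\Lambda$ in such a way that all candidates occur.
Given $\ld$, restrict its candidate to $\Om\cap Y_\ld$. Lemma~\ref{Dowker}
provides $k$, $K'$, and $g_\infty\colon K'\to G_N$. Choose a retraction
$r\colon K\to K'$ and an embedding $\rho\colon K'\to\Rep_N(D)$, and define
\[
u_\ld(y)=g_\infty(x)^{-1}\circ\rho(x),\qquad\text{where } x=r(p(y)).
\]
Let $A$ be the algebra of Construction~\ref{Glue}. By Corollary~\ref{Sum},
$\dimc(\Prim_n(A))\leq d$ for all $n$.

Consider any decomposition of $A$. Intersect its trivializing chain with
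$\Om\subset Y\subset\Prim(A)$. For $y\in\Om$, let $j(y)$ be the corresponding
point of $\coprod_k(X_k\setminus X_k^{(0)})$, and write
$\ev_{j(y)}=g(y)\circ\ev_y$. Both $j$ and $g$ are continuous on each stratum.
We thus have a candidate, and it was assigned to some $\ld$. Let $k$, $K'$,
and $\rho$ be the objects chosen for this $\ld$. Lemma~\ref{Dowker} gives a
continuous map $j_\infty\colon K'\to X_k$. For $x\in K'$ and $f\in D$,
\[
\ev_{j_\infty(x)}(f_\ld)
=\lim_{\af\in C_x}\big(g(\af,x)\circ g_\infty(x)^{-1}\circ\rho(x)\big)(f)
=\rho(x)(f).
\]
Since $\rho$ is injective, so is $j_\infty$. Therefore $\dim(X_k)\geq m$.
\end{pff}

\begin{exa}\label{BigDim}
Let $Y$ be the space just constructed. The algebra $A=C_0(Y,M_2)^+$ has a
decomposition of topological dimension zero, whose base spaces are a point
and the one point compactification of $Y$. Apply Lemma~\ref{Dowker}, with
$l=0$, to the inclusion $\Om\cap Y_\ld\to\bt Y$. The limit map $K'\to\bt Y$ is
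a right inverse for the extension of $p$, and so is injective. Hence
$\dim(\Prim_2(A))\geq m$. Together with Example~\ref{NotRSH}, this shows that
neither of conditions~(1) and~(3) in Theorem~2.16 of \cite{Ph} implies the
other for nonseparable algebras.
\end{exa}

\section{General position in type I algebras}

In this section we decide when a generic compact operator between Hilbert
modules has dense range. We first work over a commutative algebra. Operators
which are not compact must be allowed there, since they arise on restriction
to an ideal.

We say that an operator $T$ between Hilbert spaces \emph{has an index} if it
has closed range and finite dimensional kernel. Equivalently, $(\dt-|T|)_+$
has finite rank for some $\dt>0$. The index is then
$\dim(\ker T)-\dim(\ker T^*)\in\Z\cup\{-\infty\}$. Its existence and its
value are unchanged by compact perturbations and by small perturbations.

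For Hilbert modules $E$ and $F$, the space $\cK(E,F)$ of compact operators is
the closed span of the maps $\theta_{\mu,\nu}(x)=\mu\langle\nu,x\rangle$. If
$E$ and $F$ are modules over $C_0(Y)$, subscripts $y$ and $L$ denote the
fiber at a point and the restriction to a compact set. The map
$\cK(E,F)\to\cK(E_L,F_L)$ is surjective, hence open. For adjointable $S$, we
have $\|S\|=\sup_y\|S_y\|$, and $y\mapsto\rank(S_y)$ is lower semicontinuous.
We say that $S$ \emph{splits} over $L$ if there are orthogonal decompositions
\[
E_L=E'\oplus C(L)^a,\qquad F_L=F'\oplus C(L)^b,\qquad S_L=S'\oplus0,
\]
with $a$ and $b$ finite and $S'\colon E'\to F'$ invertible. The index is then
$a-b$ at every point of $L$.

\begin{lem}\label{Split}
Let $L$ be a nonempty compact Hausdorff space, and let $S\colon E\to F$ be an
adjointable map of Hilbert $C(L)$-modules with every $S_y$ Fredholm. Then $S$
splits over some closed set with nonempty interior.
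\end{lem}

\begin{pff}
Let $L_j$ be the set of $y$ such that the spectra of $|S_y|$ and $|S_y^*|$
miss $(0,1/j)$, and $(1/j-|S_y|)_+$ and $(1/j-|S_y^*|)_+$ have rank at most
$j$. These sets are closed and cover $L$, so some $L_j$ has interior. Over
$L_j$, functional calculus gives projections onto the kernels of $S$ and
$S^*$, and $S$ is invertible between their complements. The ranks of these
projections are bounded and lower semicontinuous, hence constant on a
nonempty open subset of the interior of $L_j$. Near a point of that subset,
the Gram-Schmidt process gives orthonormal bases for both kernels.
\end{pff}

\begin{lem}\label{Fred}
Let $S_0\colon E\to F$ be a map of Hilbert $C(L)$-modules which splits over
$L$ with index $g\geq0$. Suppose that $\dim(L)\leq2g+1$. Then the operators
which are surjective on every fiber are dense in $S_0+\cK(E,F)$.
\end{lem}

\begin{pff}
Let $S\in S_0+\cK(E,F)$. There is an adjointable $T$ such that $1-ST$ and
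$1-TS$ are compact. Choose $\mu,\nu\colon C(L)^r\to F$ with
$\|1-ST-\mu\nu^*\|<1$. Then $\Theta=(S,\mu)\colon E\oplus C(L)^r\to F$ is
surjective, so its kernel $W$ is orthogonally complemented. Since $\Theta$ is
left invertible modulo compact operators, the projection onto $W$ is compact.
Thus $W$ is the module of sections of a vector bundle. Its rank is the index
of $\Theta_y$, namely $r+g$.

Apply Lemma~\ref{GP} to the coordinate projection $W\to C(L)^r$, and extend
the perturbation by zero on $W^\perp$. We get
$(X,V)\colon E\oplus C(L)^r\to C(L)^r$, with $X$ arbitrarily small and $V$
arbitrarily close to $1$, which maps every $W_y$ onto $\C^r$. Therefore
$\left(\begin{smallmatrix}S&\mu\\X&V\end{smallmatrix}\right)$ is surjective
on every fiber. So is its Schur complement $S-\mu V^{-1}X$, which is a small
compact perturbation of $S$.
\end{pff}

\begin{lem}\label{Frame}
Let $U$ be compact Hausdorff with $\dim(U)\leq d$. A Hilbert $C(U)$-module
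$E$ whose fibers have dimension at least $r+d$ contains $r$ orthonormal
elements.
\end{lem}

\begin{pff}
Each point has a compact neighborhood $L$ over which there are $r+d$
orthonormal sections. Taking inner products with them gives an open map from
$E^r$ onto the $(r+d)\times r$ matrices over $C(L)$. By Lemma~\ref{GP}, the
$r$-tuples which are linearly independent at every point of $L$ form a dense
open set. Intersect finitely many such sets and orthonormalize.
\end{pff}

\begin{prp}\label{Comm}
Let $K$ be a $\sm$-finite dimensional compact Hausdorff space, and let
$S_0\colon E\to F$ be an adjointable map of Hilbert $C(K)$-modules. Suppose
that, for all $g\in\Z\cup\{-\infty\}$,
\[
\dimc(\{y\in K\colon (S_0)_y\text{ has index }g\})\leq2g+1.
\]
Let $\xi\in F$ and $\ep>0$. Then the operators $S$ such that
\begin{equation}
\dist(\xi_y,S_yE_y)<\ep \tag{$*$}
\end{equation}
for every $y\in K$ are dense in $\cS=S_0+\cK(E,F)$.
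\end{prp}

\begin{pff}
Condition $(*)$ is open in the pair $(S,y)$. So, for closed $L\subset K$, the
set $\cS(L)$ of operators satisfying it on $L$ is open. Call $L$ \emph{good}
if $\cS(L)$ is dense. This can be tested after restricting the modules to
$L$. Closed subsets and finite unions of good sets are good.

The good sets satisfy condition~(1) of Lemma~\ref{Local}. Indeed, let
$Z\subset L$ be as there, and let $\cV\subset\cS$ be nonempty and open. An
element of $\cV\cap\cS(Z)$ is in $\cS(U)$ for some compact neighborhood $U$
of $Z$. The nonempty open set $\cV\cap\cS(U)$ then meets
$\cS(\overline{L\setminus U})$. By Baire's Theorem, every nonempty closed
subset of $K$ has a finite dimensional closed subset with nonempty relative
interior. By Lemma~\ref{Local}, we may thus assume that $d=\dim(K)<\infty$.

Let $\Phi$ be the set of $y$ at which $(S_0)_y$ has an index. It is the same
for all elements of $\cS$. By hypothesis the index on $\Phi$ is nonnegative,
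so the operators there are Fredholm. Lemmas~\ref{Split}, \ref{Fred},
and~\ref{Local} show that all compact subsets of $\Phi$ are good. Now $\Phi$
is the union of the closed sets on which $(1/j-|S_0|)_+$ has rank at most
$j$. So, by Baire's Theorem, the operators satisfying $(*)$ on $\Phi$ are
dense in $\cS$. Fix one such operator $S$, and let $\dt>0$. We find a compact
$R$ with $\|R\|\leq\dt(\|\xi\|+1)$ and $S+R\in\cS(K)$.

The set $Z$ on which $S$ fails to satisfy $(*)$ is compact and misses $\Phi$.
Hence $(\dt-|S|)_+$ has infinite rank on $Z$, and rank at least $2d+2$ on a
compact neighborhood $U$ of $Z$. Apply Lemma~\ref{Frame} to the closure of
its range over $U$. We obtain $d+2$ orthonormal sections of $E_U$, spanning a
bundle $W$ on whose fibers $S$ has norm at most $\dt$. Choose a continuous
$\ph\colon K\to[0,1]$ which is $1$ near $Z$ and vanishes off $U$. A partition
of unity gives $\zeta\in E$ such that
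\[
\|S_y\zeta_y-\xi_y\|<\ep
\qquad\text{for } y\in\overline{\{\ph<1\}}.
\]
By~(D3), after a small change in $\zeta$ we may assume that its component in
$W$ is nowhere zero on $U$. The orthogonal complement of this component in
$W$ has rank $d+1$, so has a section $\eta$ of norm one, by
Lemma~\ref{Frame}. Extend $\eta$ to an element of $E$, and set
\[
R=\theta_{\ph(\dt\xi-S\eta),\,\eta}.
\]
This operator satisfies the norm estimate, and $R\zeta=0$. Thus $S+R$
satisfies $(*)$ where $\ph<1$. Where $\ph=1$, we have
$(S+R)_y\eta_y=\dt\xi_y$, so $(*)$ holds there too.
\end{pff}

Now let $A$ be a type~I algebra with spectrum $\widehat A$, and let $\cE$ and
$\cF$ be Hilbert $A$-modules. For $\pi\in\widehat A$, set
$\cF_\pi=\cF\otimes_\pi H_\pi$, and let
$\supp(\cF)=\{\pi\colon\cF_\pi\neq0\}$. An operator $S\in\cK(\cE,\cF)$
induces operators $S_\pi\colon\cE_\pi\to\cF_\pi$, which need not be compact.

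We recall how to pass to commutative algebras. Every nonzero quotient of $A$
has a nonzero positive abelian element (Section~6.1 of \cite{Pd}). If
$e\in A$ is such an element, then $\overline{eAe}=C_0(Y)$, where $Y$ is the
open Hausdorff set $\{\pi\colon\pi(e)\neq0\}$, and $\pi(e)$ has rank one for
$\pi\in Y$. The spaces $E=\overline{\cE e}$ and $F=\overline{\cF e}$ are
Hilbert $C_0(Y)$-modules. Tensoring with a unit vector in the range of
$\pi(e)$ identifies their fibers with $\cE_\pi$ and $\cF_\pi$. Each
$S\in\cK(\cE,\cF)$ restricts to an adjointable map $E\to F$ with fibers
$S_\pi$. Each element of $\cK(E,F)$ extends to an element of $\cK(\cE,\cF)$
with the same norm: a finite sum of maps $\theta_{\mu,\nu}$ extends by the
same formula, with the same fibers on $Y$ and zero fibers elsewhere.

By transfinite recursion, $A$ has a composition series whose successive
quotients are generated by abelian elements. We call their spectra the
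\emph{layers}. They are Hausdorff, and by Corollary~\ref{Sum} one can compute
$\dimc$ layer by layer. In particular, for $\Sigma\subset\widehat A$ and $B$
compact Hausdorff, (D1) gives
\begin{equation}
\dimc(\Sigma\times B)\leq\dimc(\Sigma)+\dim(B). \tag{$**$}
\end{equation}

\begin{thm}\label{Generic}
Let $A$ be a type~I C*-algebra, and let $\cE$ and $\cF$ be Hilbert
$A$-modules. Assume that $\cF$ is countably generated and $\supp(\cF)$ is
$\sm$-finite dimensional. The following are equivalent:
\begin{itemize}
\item[(1)]
The operators with dense range are dense in $\cK(\cE,\cF)$.
\item[(2)]
For every $S\in\cK(\cE,\cF)$ and $g\in\Z\cup\{-\infty\}$,
\[
\dimc(\{\pi\in\supp(\cF)\colon S_\pi\text{ has index }g\})\leq2g+1.
\]
\end{itemize}
In this case the operators with dense range form a dense $G_\dt$-set, and
$\cF$ is isomorphic to a closed submodule of $\cE$.
\end{thm}

\begin{pff}
For an ideal $J$, the map $\cK(\cE,\cF)\to\cK(\cE/\cE J,\,\cF/\cF J)$ is
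surjective and open. So both conditions pass to quotients of $A$.

Assume~(2). For $\xi\in\cF$ and $\ep>0$, consider the open set
\[
O(\xi,\ep)=\{S\in\cK(\cE,\cF)\colon\dist(\xi,S\cE)<\ep\}.
\]
Let $\cF_0$ be the set of $\xi$ such that $O(\xi,\ep)$ is dense for all
$\ep$. Equivalently, $\xi\in\overline{S\cE}$ for a residual set of $S$. This
description shows that $\cF_0$ is a closed submodule.

We claim that $\cF e\subset\cF_0$ for every positive abelian element $e$. Use
the notation above, and let $\xi\in F$, $\ep>0$, and $S_0\in\cK(\cE,\cF)$.
The set $K=\{y\in Y\colon\|\xi_y\|\geq\ep\}$ is a compact subset of
$\supp(\cF)$. Proposition~\ref{Comm} gives an arbitrarily small
$R\in\cK(E,F)$ such that $S_0+R$ satisfies $(*)$ on $K$. Off $K$, the zero
vector is within $\ep$ of $\xi_y$. A partition of unity now gives $\eta\in E$
with $\|(S_0+R)\eta-\xi\|<\ep$. Extending $R$ to $\cE$ proves the claim.

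The set $J=\{a\in A\colon\cF a\subset\cF_0\}$ is a closed ideal. Suppose that
$J\neq A$, and choose $a\in A$ whose image in $A/J$ is nonzero, positive, and
abelian. Let $\xi\in\cF a$, let $\ep>0$, and let $\cV\subset\cK(\cE,\cF)$ be
nonempty and open. The claim, applied to $A/J$, provides $S\in\cV$,
$\eta\in\cE$, and $\zeta\in\cF J$ such that $\|\xi-S\eta-\zeta\|<\ep/2$. This
inequality persists under small changes of $S$. As $\zeta\in\cF_0$, we may
assume in addition that $S\in O(\zeta,\ep/2)$. Then $S\in O(\xi,\ep)$. We
conclude that $a\in J$, a contradiction. Hence $\cF_0=\cF$.

If $\xi_1,\xi_2,\dots$ generate $\cF$, the set of operators with dense range
is $\bigcap_{i,j}O(\xi_i,1/j)$, a dense $G_\dt$-set. For $S$ in this set,
$|S^*|$ has dense range, and $|S^*|\xi\mapsto S^*\xi$ extends to an embedding
$\cF\to\cE$.

Now assume~(1), and fix $S$ and $g$. An operator which has dense range and an
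index has nonnegative index. By stability of the index, the set in~(2) is
empty for $g<0$. Let $g\geq0$. It suffices to bound the dimension of a
compact subset $L$ of this set which lies in one layer. Pass to the
corresponding quotient and the modules $E$ and $F$. By Lemmas~\ref{Local}
and~\ref{Split}, we may assume that $S$ splits over $L$ and that there is
$\xi\in F_L$ with $\langle\xi,\xi\rangle=1$. By~(1), every element of
$S_L+\cK(E_L,F_L)$ is a limit of operators with dense range in every fiber.

Add to $S_L$ a coordinate projection $C(L)^a\to C(L)^b$. The result $S_1$ is
surjective, and its kernel is free of rank $g$. Then
$S_2=(1-\theta_{\xi,\xi})S_1$ has range $\xi^\perp$. Its kernel is free of
rank $g+1$, being spanned by $\ker(S_1)$ and a preimage of $\xi$. Thus
$S_2=S'\oplus0$, where $S'$ is invertible and $0$ maps $C(L)^{g+1}$ to
$C(L)$. For any $f\in C(L,\C^{g+1})$, regarded as a row, $S'\oplus f$ is a
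compact perturbation of $S_L$. Approximate it by an operator matrix
$(T_{ij})$ with dense range in every fiber. Then
$T_{22}-T_{21}T_{11}^{-1}T_{12}$ is a nowhere zero function close to $f$.
By~(D3), $\dim(L)\leq2g+1$.
\end{pff}

In applications, the indices can be replaced by differences of ranks.

\begin{cor}\label{Ranks}
Let $A$, $\cE$, and $\cF$ be as in Theorem~\ref{Generic}, with
$\dim(\cF_\pi)\leq\dim(\cE_\pi)$ for all $\pi$. For integers $g\geq0$, set
\[
\Delta_g=\{\pi\in\supp(\cF)\colon\dim(\cE_\pi)=\dim(\cF_\pi)+g<\infty\}.
\]
Assume:
\begin{itemize}
\item[(C)]
If $\dim(\cE_\pi)=\infty$, then $\overline{\{\pi\}}\cap\Delta_0=\varnothing$.
\end{itemize}
Then the operators with dense range are dense in $\cK(\cE,\cF)$ if and only
if $\dimc(\Delta_g)\leq2g+1$ for all $g\geq0$. In that case $\cF$ embeds in
$\cE$.
\end{cor}

\begin{pff}
If $\cE_\pi$ is finite dimensional, then every $S_\pi$ has index
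$\dim(\cE_\pi)-\dim(\cF_\pi)$. So it is enough to show that $S_\pi$ has no
index when $\dim(\cE_\pi)=\infty$.

The algebra $\cK(\cE)$ is Morita equivalent to an ideal of $A$. It is
therefore of type~I, and its spectrum is identified with $\supp(\cE)$ through
its actions on the spaces $\cE_\pi$. Its image $B$ on $\cE_\pi$ contains the
compact operators. If $S_\pi$ has an index, then $S_\pi^*S_\pi\in B$ is
invertible in the Calkin algebra, so $B/\cK(\cE_\pi)$ is nonzero and unital.
A simple quotient of this algebra is unital and of type~I, hence a matrix
algebra. It corresponds to some $\tau\in\overline{\{\pi\}}$ such that
$0<\dim(\cE_\tau)<\infty$ and $S_\tau$ is injective. But then
$\tau\in\Delta_0$, contrary to~(C).
\end{pff}

Condition~(C) holds if $\Delta_0$ is empty. It also holds if $A$ is CCR,
since points of $\widehat A$ are then closed. If all $\cE_\pi$ are finite
dimensional, the bounds on $\dimc(\Delta_g)$ already imply that $\supp(\cF)$
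is $\sm$-finite dimensional, because the sets on which both ranks are fixed
are locally closed. For positive $a,b\in A\otimes\cK$, taking
$\cF=\overline{a\ell^2(A)}$ and $\cE=\overline{b\ell^2(A)}$ gives a
sufficient condition, in terms of $\rank(\pi(a))$ and $\rank(\pi(b))$, for
$a$ to be Cuntz subequivalent to $b$.

\begin{exa}\label{Needed}
Neither $\sm$-finite dimensionality nor~(C) can be omitted. The first example
is of the kind introduced in \cite{DD}. Let $X=\prod_{i=1}^\infty S^2$, let
$L_i$ be the pullback of the Hopf bundle from the $i$-th factor, and set
$\cE=\bigoplus_i\Gamma(L_i)$ and $\cF=A=C(X)$. No $S_\pi$ has an index, so
condition~(2) of Theorem~\ref{Generic} holds. An operator with dense range
would give a nowhere zero element of $\cE$. By compactness, some
$L_1\oplus\cdots\oplus L_n$ would have a nowhere zero section. But its Euler
class is not zero.

For~(C), let $A$ be the unitized compact operators on $\ell^2$, let $e$ be a
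rank one projection, and take $\cF=A$ and $\cE=(1-e)A$. The set $\Delta_0$ is
a point and the other $\Delta_g$ are empty. Since $A$ is finite, $\cF$ does
not embed in $\cE$.
\end{exa}

\section{Cancellation in type I algebras}

We now turn to projections and unitaries. The subprojection and cancellation
theorems are the first two cases of one statement about the connectivity of a
space of partial isometries.

Throughout this section, $A$ is a type~I C*-algebra whose spectrum is
$\sm$-finite dimensional. This covers type~I algebras of finite topological
dimension in the sense of \cite{BP}. It also covers algebras which have only
finite dimensional irreducible representations and satisfy
$\dimc(\Prim_n(A))<\infty$ for each $n$. We write $\sim$ and $\precsim$ for
Murray-von Neumann equivalence and subequivalence. A space is
$(-1)$-connected if it is nonempty.

\begin{thm}\label{Conn}
Let $p,q\in M_s(A)$ be projections with $\rank(\pi(q))\leq\rank(\pi(p))$ for
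all $\pi\in\widehat A$. Set
\[
\Delta_g=\{\pi\colon\pi(q)\neq0\text{ and }
\rank(\pi(p))=\rank(\pi(q))+g<\infty\}.
\]
Let $k\geq-1$, and suppose that $\dimc(\Delta_g)\leq2g-k$ for all $g\geq0$.
Suppose also that $\Delta_0$ misses $\overline{\{\pi\}}$ whenever $\pi(p)$
has infinite rank. (This is automatic if $k\geq1$ or $A$ is CCR.) Then
\[
V(q,p)=\{v\in M_s(A)\colon v^*v=q,\ vv^*\leq p\}
\]
is $k$-connected. In particular, $q\precsim p$.
\end{thm}

\begin{pff}
Let $B$ be a closed ball of dimension at most $k+1$, possibly a point, and
let $f\colon\partial B\to V(q,p)$ be continuous. Extend $f$ to a map from $B$
to the Banach space $pM_s(A)q$. Apply Corollary~\ref{Ranks} to the algebra
$C(B,A)$ and the modules $\cE=pC(B,A)^s$ and $\cF=qC(B,A)^s$. Its hypotheses
hold by $(**)$. Since the identity of $\cF$ is compact, an operator $S$ has
dense range exactly when $SS^*$ is invertible. Taking adjoints, we get
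$h\colon B\to pM_s(A)q$ with $\|h-f\|<1$ and with $h^*h$ invertible in
$C(B,qM_s(A)q)$.

On $\partial B$, the straight line from $f$ to $h$ stays among the elements
$x$ for which $x^*x$ is invertible in $qM_s(A)q$. These elements retract onto
$V(q,p)$ by $x\mapsto x(x^*x)^{-1/2}$. So $f|_{\partial B}$ extends to a map
$B\to V(q,p)$.
\end{pff}

\begin{thm}\label{Cancel}
Let $e$, $f$, and $q$ be projections in matrix algebras over $A$ such that
$e\oplus q\sim f\oplus q$. Suppose that
\[
\dimc(\{\pi\in\widehat A\colon\rank(\pi(e))=r\})\leq2r
\]
for every integer $r\geq1$. Suppose also that one of the following holds:
\begin{itemize}
\item[(1)]
$q$ is in the ideal generated by $e$.
\item[(2)]
$A$ is CCR and $\dimc(\{\pi\colon\pi(e)=0,\ \pi(q)\neq0\})\leq0$.
\end{itemize}
Then $e\sim f$.
\end{thm}

\begin{pff}
Theorem~\ref{Conn} applies to $p=e\oplus q$ and $0\oplus q$, with $k=0$. (In
case~(1), $\Delta_0$ is empty.) The space $V(0\oplus q,\,p)$ contains
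$v_0=0\oplus q$, for which $p-v_0v_0^*\sim e$. By hypothesis it also contains
an element $v_1$ with $p-v_1v_1^*\sim f$. A path $v_t$ between them gives a
path of projections $p-v_tv_t^*$.
\end{pff}

Before Proposition~4.3 of \cite{Ph}, Phillips asks whether cancellation holds
in a recursive subhomogeneous algebra if, at each point of each base space,
the rank of $e$ is either zero or greater than half the dimension of that
space. It does not, however large the nonzero ranks are. The same example
shows that the bound $0$ in condition~(2) cannot be raised to $1$.

\begin{exa}\label{Zero}
Let $B$ be the closed unit disk in $\C$. Let $A$ consist of those
$h\in C(B,M_2)$ whose restriction to $\partial B$ is diagonal with constant
upper left entry. It has a decomposition whose base spaces are a point,
$\partial B$, and $B$. Define elements of $A$ by
\[
e_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad q=1-e_0,\qquad
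v(z)=\begin{pmatrix}0&(1-|z|^2)^{1/2}\\0&z\end{pmatrix},\qquad f_0=1-vv^*.
\]
Since $v^*v=q$, we have $e_0\oplus q\sim1\sim f_0\oplus q$. For $r\geq1$, let
$e$ be the direct sum of $r$ copies of $e_0$, and obtain $f$ by replacing one
copy by $f_0$. Then $e\oplus q\sim f\oplus q$. Both $e$ and $f$ have rank $0$
on the base space $\partial B$ and rank $r$ on the other two.

The function $f_0$ equals $e_0$ on the boundary, and its range is spanned by
$(\overline z,\,-(1-|z|^2)^{1/2})$. So it defines a line bundle over
$B/\partial B\cong S^2$ with nonzero Chern class. If $w\in M_r(A)$
implemented $e\sim f$, then $w=fwe$ would be constant on $\partial B$. It
would give an isomorphism between two bundles over $S^2$ with different Chern
classes. Thus $e\not\sim f$.
\end{exa}

\begin{thm}\label{K1}
Suppose that $A$ is unital, that $k\geq0$, and that
$\dimc(\Prim_n(A))\leq2n-k$ for all finite $n$. Then the natural map
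$\pi_j(U(A))\to K_{j+1}(A)$ is bijective for $j<k$ and surjective for $j=k$.
In particular, if $\dimc(\Prim_n(A))\leq2n-1$ for all $n$, then
$U(A)/U_0(A)\to K_1(A)$ is an isomorphism.
\end{thm}

\begin{pff}
For $s\geq1$, take $p=1_{s+1}$ and $q=0_s\oplus1$ in Theorem~\ref{Conn}. The
only sets $\Delta_g$ which can be nonempty are $\Delta_{sn}=\Prim_n(A)$. So
$V(q,p)$ is $k$-connected. The map $U(M_{s+1}(A))\to V(q,p)$ taking the last
column is a locally trivial bundle with fiber $U(M_s(A))$. By the long exact
sequence, $\pi_j(U(M_s(A)))\to\pi_j(U(M_{s+1}(A)))$ is bijective for $j<k$
and surjective for $j=k$. By Bott periodicity, the direct limit of these
groups is $K_{j+1}(A)$.
\end{pff}

For separable unital algebras with bounded dimension of irreducible
representations, Theorem~\ref{Conn} with $k=-1$, Theorem~\ref{Cancel}~(2),
and Theorem~\ref{K1} with $k=1$ give Theorems~4.5, 4.6, and~4.7 of \cite{Ph}.
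To see this, intersect the sets in our hypotheses with the spaces
$\Prim_n(A)$ and use Corollary~\ref{Sum}.

We end with the stable rank. For CCR algebras, the following criterion is
contained in Theorems~3.9 and~3.10 of \cite{Br}, under the hypotheses
recalled in the introduction.

\begin{cor}\label{Tsr}
Suppose that $A$ is unital, and let $s\geq2$. Then $\tsr(A)\leq s$ if and
only if $\dimc(\Prim_n(A))\leq2n(s-1)+1$ for all finite $n$.
\end{cor}

\begin{pff}
Take $\cE=A^s$ and $\cF=A$ in Corollary~\ref{Ranks}. A row in
$\cK(A^s,A)=A^s$ has dense range exactly when it is right invertible.
Moreover, $\Delta_{n(s-1)}=\Prim_n(A)$ for $n\geq1$, and all other $\Delta_g$
are empty.
\end{pff}

\begin{thebibliography}{99}

\bibitem{Ao} K.~Aoki, \emph{On cohomology of locally profinite sets},
preprint, 2024.

\bibitem{Bk} M.~Bockstein, \emph{Un th\'eor\`eme de s\'eparabilit\'e pour les
produits topologiques}, Fund. Math. \textbf{35} (1948), 242--246.

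\bibitem{Br} L.~G. Brown, \emph{On higher real and stable ranks for CCR
C*-algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:0708.3072.

\bibitem{BP} L.~G. Brown and G.~K. Pedersen, \emph{Limits and C*-algebras of
low rank or dimension}, J. Operator Theory \textbf{61} (2009);
arXiv:0708.2727.

\bibitem{Ch} A.~Chirvasitu, \emph{Obstructed subhomogeneous-bundle extensions
and embeddings}, arXiv:2605.10752.

\bibitem{DD} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces
hilbertiens et de C*-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963),
227--284.

\bibitem{Dw} C.~H. Dowker, \emph{Local dimension of normal spaces}, Quart. J.
Math. Oxford (2) \textbf{6} (1955), 101--120.

\bibitem{ENST} G.~A. Elliott, Z.~Niu, L.~Santiago, and A.~Tikuisis,
\emph{Decomposition rank of approximately subhomogeneous C*-algebras},
arXiv:1505.06100.

\bibitem{En} R.~Engelking, \emph{Dimension Theory}, North-Holland, 1978.

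\bibitem{Fl} J.~M.~G. Fell, \emph{The structure of algebras of operator
fields}, Acta Math. \textbf{106} (1961), 233--280.

\bibitem{NW} P.~W. Ng and W.~Winter, \emph{A note on subhomogeneous
C*-algebras}, arXiv:math/0601069.

\bibitem{Pr} A.~R. Pears, \emph{Dimension Theory of General Spaces},
Cambridge University Press, 1975.

\bibitem{Pd} G.~K. Pedersen, \emph{C*-Algebras and their Automorphism
Groups}, Academic Press, 1979.

\bibitem{Ph} N.~C. Phillips, \emph{Recursive subhomogeneous algebras}, Trans.
Amer. Math. Soc. \textbf{359} (2007), 4595--4623; arXiv:math/0101156.

\bibitem{RT} L.~Robert and A.~Tikuisis, \emph{Hilbert C*-modules over a
commutative C*-algebra}, Proc. London Math. Soc. \textbf{102} (2011);
arXiv:0910.2967.

\bibitem{Sc} A.~S. Schwarz, \emph{The genus of a fiber space}, Amer. Math.
Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Th} H.~Thiel, \emph{The topological dimension of type I
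C*-algebras}, arXiv:1210.4314.

\bibitem{TT} J.~Tomiyama and M.~Takesaki, \emph{Applications of fibre bundles
to the certain class of C*-algebras}, T\^ohoku Math. J. (2) \textbf{13}
(1961), 498--522.

\bibitem{Tm} A.~S. Toms, \emph{Comparison theory and smooth minimal
C*-dynamics}, Comm. Math. Phys. \textbf{289} (2009), 401--433.

\bibitem{Wn} W.~Winter, \emph{Decomposition rank of subhomogeneous
C*-algebras}, Proc. London Math. Soc. \textbf{89} (2004);
arXiv:math/0210420.

\end{thebibliography}

\end{document}
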